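# The Limit of Distribution Privacy Under Function Recoverability

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user releases $n$ randomized responses to i.i.d. data, each of which must reveal a given function of its sample with probability at least $\rho$. Distribution $\rho$-privacy, introduced by Nageswaran and Narayan, is the largest minimax divergence risk that the user can impose on a querier who estimates the data distribution. We determine its limit in $n$ for every function and every $\rho$, with a polynomial rate of convergence. For binary-valued functions the limit is obtained in closed form. Earlier work asserted that the limit equals a quantity termed worst-case privacy when $\rho>1/2$, and asked whether this holds for smaller $\rho$. We show that equality fails in general in both regimes, and identify exactly when it holds. When $1/\rho$ is an integer smaller than the number of function values, the excess over the limit is of exact order $1/n$.

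## I. Introduction

A user holds $n$ independent samples from a probability mass function (pmf) $P_X$ on a finite set. A querier is entitled to the value of a $k$-valued function $f$ of each sample, to be reported correctly with probability at least $\rho$. The user passes the samples through a channel $W$ that meets this requirement. The querier, knowing $W$, uses the outputs to estimate $P_X$. How large an estimation error can the user enforce?

This problem is due to Nageswaran and Narayan [1], who measured the error by Kullback–Leibler divergence and denoted the value of the resulting game by $\pi_n(\rho)$. They proved that $\pi_n(\rho)\ge\omega(\rho)$, where $\omega(\rho)$ is the logarithm of the total size of the $\lfloor1/\rho\rfloor$ largest atoms (preimages) of $f$. Their converse [1, Theorem 4] asserts that $\pi_n(\rho)\to\omega(\rho)$ for $\rho>1/2$, and they leave the limit open for $1/k<\rho\le1/2$. Their achievability result [1, Theorem 5] improves on $\omega(\rho)$ by a term of order $1/n$, for suitable large $n$ and against a restricted class of "smooth" estimators.

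We show that $\pi_n(\rho)$ converges, for all $f$ and $\rho$, to the largest information radius $\Omega(\rho)$ of a set of pmfs that an admissible channel renders indistinguishable. We evaluate $\Omega(\rho)$ in closed form for binary-valued $f$. For any $f$ on a large alphabet, we evaluate it up to a vanishing error by an optimization over $k\times k$ joint pmfs. Outside an explicit list of cases, $\Omega(\rho)>\omega(\rho)$. In particular, **[1, Theorem 4] is false as stated**, as Example 1 shows with six data symbols. The lower bound $\omega(\rho)$ is unaffected, and we improve it for every $n$ against all estimators.

The gain comes from channels that treat symbols with the same function value differently. This contrasts with data privacy [2], and with list privacy for binary-valued functions [3], where it is optimal to add noise to the function value.

Several ingredients are drawn from earlier work. The equality of information radius and capacity is the redundancy–capacity theorem (cf. [4], [5]), and its conditional form for prediction is in [6]. For a *fixed* input pmf and channel, the maximization that defines $\Omega(\rho)$ is the perfect privacy problem of [7], [8]. Here both are optimized under the recoverability constraint. The reduction to vertices and the rank bound used below appear in [8]. We also use maximal leakage [9], an uncrossing argument for Monge costs [10], and an estimator that combines the add-one rule (cf. [11]) with the idea of normalized maximum likelihood [12].

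Section II describes the model and gives the counterexample. Section III states the theorems, and Section IV proves them. Section V discusses variants of the model and what remains open.

## II. Preliminaries and Residual Privacy

Let $|\mathcal X|=r$, and let $f$ map $\mathcal X$ onto $\mathcal Z=\{0,\dots,k-1\}$, $k\ge2$. Label $\mathcal Z$ so that the atom sizes $a_j=|f^{-1}(j)|$ are nonincreasing, and set $r_l=a_0+\dots+a_{l-1}$. We write $\Delta_r$ and $\Delta_k$ for the sets of pmfs on $\mathcal X$ and $\mathcal Z$, $\mathbf 1_x$ for the point mass at $x$, and $h$ for binary entropy. Logarithms are to the base 2.

**Definition 1** [1]. A stochastic matrix $W:\mathcal X\to\mathcal Z$ is a *$\rho$-recoverable query response* ($\rho$-QR) if $W(f(x)|x)\ge\rho$ for all $x$. Let $\mathcal W(\rho)$ be the set of $\rho$-QRs. *Distribution $\rho$-privacy* is

$$\pi_n(\rho)=\sup_{W\in\mathcal W(\rho)}\ \inf_{\widehat P_n:\mathcal Z^n\to\Delta_r}\ \sup_{P\in\Delta_r}\ \mathbb E\,D\big(P\,\|\,\widehat P_n(Z^n)\big),$$

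where $Z_1,\dots,Z_n$ are i.i.d. with pmf $PW$.

For $\rho\le1/k$, $\pi_n(\rho)=\omega(\rho)=\log r$ [1, Theorem 3]. For $1/k<\rho\le1$, set

$$l=\lfloor1/\rho\rfloor,\qquad \delta=\frac1{l\rho}-1\in[0,1/l),\qquad \omega(\rho)=\log r_l .$$

For a nonempty compact set $\mathcal P\subset\Delta_r$, the redundancy–capacity theorem [4], [5] states that

$$C(\mathcal P)\triangleq\min_{R\in\Delta_r}\max_{P\in\mathcal P}D(P\|R)=\max I(U;X),\tag{1}$$

where the last maximum is over finite-valued $U$ with $P_{X|U=u}\in\mathcal P$ for all $u$. We call $C(\mathcal P)$ the *radius* of $\mathcal P$, and a minimizing $R$ its *center*. Three standard facts will be used.

- **(F1)** If $\mathcal P$ has affine dimension $d$, then $U$ needs at most $d+1$ values, so $C(\mathcal P)\le\log(d+1)$. Indeed, with $P_X$ and the conditional pmfs fixed, minimizing $H(X|U)$ over $P_U$ is a linear program whose equality constraints have rank at most $d+1$.
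- **(F2)** A polytope has the same radius as its set of vertices, and $C(\{P_1,\dots,P_L\})$ is convex in $(P_1,\dots,P_L)$.
- **(F3)** If $M:\mathcal X\to[0,\infty)$ satisfies $\sum_xP(x)\log\frac{P(x)}{M(x)}\le0$ for all $P\in\mathcal P$, then $2^{C(\mathcal P)}\le\sum_xM(x)$. To see this, take $R\propto M$ in (1).

**Definition 2.** Let $\mathcal F(W,q)=\{P\in\Delta_r:PW=q\}$. *Residual $\rho$-privacy* is

$$\Omega(\rho)=\max_{W\in\mathcal W(\rho),\ q\in\Delta_k}C(\mathcal F(W,q)),$$

with empty sets ignored. Equivalently, $\Omega(\rho)$ is the maximum of $I(U;X)$ over Markov chains $U-X-Z$ in which $Z$ is generated from $X$ by a $\rho$-QR and is independent of $U$. By (F1) and compactness, the maximum is attained with $U$ taking at most $r$ values.

**Proposition 1.** *Let $U$ be finite-valued and, given $U=u$, let $X,X_1,\dots,X_n$ be i.i.d. with pmf $P_u$. Let $Z^n$ be generated from $X^n$ by a $\rho$-QR. Then $\pi_n(\rho)\ge I(U;X|Z^n)$. In particular, $\pi_n(\rho)\ge\Omega(\rho)$ for all $n$.*

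**Proof.** The maximum risk of any $\widehat P_n$ is at least its average risk, which is

$$\mathbb E\,D(P_U\|\widehat P_n(Z^n))=I(U;X|Z^n)+\mathbb E\,D(P_{X|Z^n}\|\widehat P_n(Z^n)).$$

Here $P_U$ means $P_u$ evaluated at $u=U$. If $P_uW$ does not depend on $u$, then $Z^n$ is independent of $(U,X)$, and the first term equals $I(U;X)$. ∎

**Example 1.** Let $\mathcal X=\{(i,j):i,j\in\{0,1,2\},\ i\ne j\}$, $f(i,j)=i$ and $\rho=2/3$. Every atom has size 2, so $\omega(\rho)=\log2$. Take

$$W(\cdot|(i,j))=\tfrac23\mathbf 1_i+\tfrac13\mathbf 1_j .$$

For $u=0,1,2$, let $P_u$ be uniform on the two symbols $(i,u)$, $i\neq u$. Each $P_uW$ is uniform on $\mathcal Z$, and the three supports are disjoint. Proposition 1 with $U$ uniform gives $\pi_n(2/3)\ge\log3$ for every $n$. This contradicts the limit $\log 2$ asserted in [1, Theorem 4].

*Remark.* The error lies in [1, Lemma 8]. Its proof replaces $W$ by a *locally identical* $\rho$-QR, that is, one whose rows agree within each atom. The replacement averages the rows of $W$ with weights given by $P_X$, and so depends on $P_X$. In the definition of $\pi_n(\rho)$, however, the channel is chosen before $P_X$. In Example 1, the three pmfs lead to three different replacements.

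## III. Converse and Achievability Theorems

Our first theorem shows that Proposition 1 is asymptotically tight.

**Theorem 2.** *For every $f$ and $0\le\rho\le1$ there are $c,\alpha>0$, depending only on $f$ and $\rho$, such that*

$$\Omega(\rho)\le\pi_n(\rho)\le\Omega(\rho)+c\,n^{-\alpha},\qquad n\ge1 .$$

*For $\rho>1/2$ and every $n\ge1$,*

$$\pi_n(\rho)\le\Omega(\rho)+h(\eta_n)+\eta_n\log r+\frac{\log(\mathrm e\,r(n+1))}{n},\tag{2}$$

*where $\epsilon_n=\sqrt{\ln(2kn)/(2n)}$ and $\eta_n=k^2\epsilon_n/(4\rho-2+k^2\epsilon_n)$. The excess in (2) is $O(n^{-1/2}\log^{3/2}n)$.*

The remaining results evaluate the limit. For integers $b\ge1$, let

$$G_\delta(b)=\max_{m\in\{1,\dots,b\}}\big(m^{1-\delta}b^{\delta}-m\big).$$

This is nonnegative, and it is positive if and only if $\delta>0$ and $b\ge2$.

**Theorem 3.** *For $k=2$ and $1/2<\rho\le1$, so that $\delta=(1-\rho)/\rho$,*

$$\lim_n\pi_n(\rho)=\Omega(\rho)=\log\big(a_0+G_\delta(a_1)\big).$$

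For example, with $a_0=a_1=2$ the limit is $\log(1+2^\delta)$. At $\rho=0.6$ this is about $1.37$ bits, whereas $\omega(\rho)=1$ bit.

**Theorem 4.** *Let $k\geq2$ and $1/k<\rho\le1$, and put $b=r_{\min\{2l,k\}}-r_l$.*

*(i) For every $n\ge1$,*

$$\omega(\rho)+\frac{a_l^2}{8r_l^2\,n}\ \le\ \pi_n(\rho)\ \le\ \log\Big(r_l+l\delta a_l+\frac{(k-1)a_l}{\rho(n+1)}\Big).\tag{3}$$

*(ii) $\Omega(\rho)\ge\log(r_l+G_\delta(b))$.*

*(iii) $\lim_n\pi_n(\rho)=\omega(\rho)$ if and only if either $\rho=1/l$, or $a_l=1$ and $l\in\{1,k-1\}$.*

*Remarks.*

(i) Part (iii) settles the question left open in [1]. For $1/2<\rho<1$, it says that the limit asserted in [1, Theorem 4] is correct precisely when at most one atom has more than one element.

(ii) For $\rho=1/l$, (3) gives $\pi_n(\rho)=\omega(\rho)+\Theta(1/n)$. The lower bound in (3) needs no restriction on the estimator or on $n$.

(iii) By (3), $\Omega(\rho)<\omega(\rho)+\log(1+1/l)$. Thus $\omega(\rho)$ is always within one bit of the limit.

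For large alphabets, the channel $W$ can be eliminated from the optimization. Define

$$\overline\Omega(\rho)=\max\Big\{I(U;Y)+\mathbb E\log a_Y:\ \sum_{j\in\mathcal Z}\max_uP_{Y|U}(j|u)\le\frac1\rho\Big\},\tag{4}$$

where $U$ and $Y$ are $\mathcal Z$-valued. The constraint says that the maximal leakage [9] from $U$ to $Y$ is at most $\log(1/\rho)$.

**Theorem 5.** *For every $f$ and $0<\rho\le1$,*

$$\overline\Omega(\rho)-\frac{8k^2}{a_0}\le\Omega(\rho)\le\overline\Omega(\rho).$$

Since $a_0\ge r/k$, the gap vanishes as $r\to\infty$ with $k$ fixed, uniformly in $f$ and $\rho$. The opposite regime, with many atoms of a fixed size, also has an explicit answer.

**Proposition 6.** *Let all atoms have size $a$, and let $0<\rho\le a/(a+1)$ be rational. Then $\Omega(\rho)=\log(a/\rho)$ for all sufficiently large $k$.*

We end this section with the case of an invertible $f$, for which $\omega(\rho)=\log\lfloor1/\rho\rfloor$ when $\rho>1/k$. By Theorem 4, the limit is $0$ for $\rho>1/2$. It exceeds $\omega(\rho)$ whenever $1/(k-1)<\rho<1/2$ and $1/\rho$ is not an integer. By Proposition 6 and monotonicity in $\rho$, it tends to $\log(1/\rho)$ as $k\to\infty$ for each $0<\rho\le1/2$.

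## IV. Proofs of Theorems 2–5

### A. Technical Lemmas

The following lemmas are proved in Appendix A. The first constructs $\rho$-QRs by splitting atoms.

**Lemma 7.** *Let $p_u$, $u\in\mathcal U$, be finitely many pmfs on $\mathcal Z$ with $\sum_j\max_up_u(j)\le1/\rho$. For each $(j,u)$ with $p_u(j)>0$, let $m_{ju}$ be a positive integer, and suppose that $\sum_um_{ju}\le a_j$ for all $j$. Then for every pmf $\mu$ on $\mathcal U$,*

$$\Omega(\rho)\ge H(\mu)+\sum_{u,j}\mu(u)p_u(j)\log m_{ju}.$$

*Maximizing over $\mu$ gives $2^{\Omega(\rho)}\ge\sum_u\prod_jm_{ju}^{p_u(j)}$.*

In the next two lemmas, $0<\delta<1$ and $\gamma=\delta(1-\delta)^{(1-\delta)/\delta}\in(0,1)$.

**Lemma 8.** *For all integers $m,b\ge1$:*

*(i) $m^{1-\delta}b^\delta-m\le G_\delta(b)$;*

*(ii) $G_\delta(b)\ge\gamma(b-1)$;*

*(iii) $G_\delta(b+1)\le G_\delta(b)+1$.*

Given linearly ordered sets $S_+$ and $S_-$, a *chain* is a possibly empty sequence $(x_i,y_i)$, $1\le i\le L$, of distinct pairs in $S_+\times S_-$ that is nondecreasing in both coordinates.

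**Lemma 9.** *Let $\mathcal X$ be partitioned into nonempty sets $A$ and $B$. Let $S_0,S_+,S_-\subset\mathcal X$ be disjoint with $S_0\cup S_+\subset A$, and let $(x_i,y_i)$ be a chain. Suppose that*

$$1\ge\lambda_1\ge\dots\ge\lambda_L\ge0,\qquad \lambda_i\ge1-\delta\ \text{ whenever } y_i\in B.\tag{5}$$

*If $\mathcal P\neq\emptyset$ consists of the pmfs $\mathbf 1_x$, $x\in S_0$, and $\lambda_i\mathbf 1_{x_i}+(1-\lambda_i)\mathbf 1_{y_i}$, $1\le i\le L$, then*

$$2^{C(\mathcal P)}\le|A|+G_\delta(|B|).$$

### B. Proof of Theorem 2

The lower bound is Proposition 1. For the upper bound, let

$$\mathcal F_\epsilon(W,q)=\{P\in\Delta_r:\|PW-q\|_\infty\le\epsilon\},$$

and let $\Omega_\epsilon$ be the supremum of the radii of these sets over $W\in\mathcal W(\rho)$ and $q\in\Delta_k$.

*Step 1: the estimator.* Let $T$ be the type of $Z^n$. Let $R$ be the center of $\mathcal F_{\epsilon_n}(W,T)$, or any pmf if this set is empty. The querier uses

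$$\widehat P_n(x)=\frac{n}{n+1}R(x)+\frac1{(n+1)r}.$$

By Hoeffding's inequality, the true pmf $P$ lies in $\mathcal F_{\epsilon_n}(W,T)$ except with probability at most $2k\,\mathrm e^{-2n\epsilon_n^2}=1/n$. When it does, $D(P\|\widehat P_n)\le\Omega_{\epsilon_n}+\log(1+1/n)$. In all cases, $D(P\|\widehat P_n)\le\log(r(n+1))$. Hence

$$\pi_n(\rho)\le\Omega_{\epsilon_n}+\frac{\log(\mathrm e\,r(n+1))}n.\tag{6}$$

*Step 2: arbitrary $\rho$.* We use the Łojasiewicz inequality [13, Corollary 2.6.7]: if $\phi,\psi$ are continuous semialgebraic functions on a compact semialgebraic set, and $\phi=0$ implies $\psi=0$, then $|\psi|^N\le c_1|\phi|$ for some $c_1$ and some positive integer $N$.

Apply it on the set of tuples $(W,q,P_1,\dots,P_r)\in\mathcal W(\rho)\times\Delta_k\times(\Delta_r)^r$. Take $\phi=\max_u\|P_uW-q\|_\infty$, and let $\psi$ be the distance to the nonempty set $\{\phi=0\}$.

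By (1) and (F1), the radius of $\mathcal F_\epsilon(W,q)$ equals

$$H\Big(\sum_u\mu(u)P_u\Big)-\sum_u\mu(u)H(P_u)\tag{7}$$

for some pmf $\mu$ and some tuple with $\phi\le\epsilon$. This tuple is within distance $(c_1\epsilon)^{1/N}$ of a tuple with $\phi=0$, at which (7) is at most $\Omega(\rho)$. Since $t\log t$ is Hölder continuous of order $1/2$ on $[0,1]$, so is (7) as a function of the tuple, uniformly in $\mu$. Thus $\Omega_\epsilon\le\Omega(\rho)+c_2\,\epsilon^{1/(2N)}$. With (6), this proves the first assertion, with $\alpha=1/(5N)$.

*Step 3: $\rho>1/2$.* Fix $W$, choose $x_j\in f^{-1}(j)$ for each $j$, and let $V$ be the $k\times k$ matrix with rows $W(\cdot|x_j)$. Then $V=\rho I+(1-\rho)V'$ with $V'$ stochastic, so

$$\|\xi V\|_1\ge(2\rho-1)\|\xi\|_1\quad\text{for all row vectors }\xi.\tag{8}$$

In particular, $V$ is invertible.

Let $(U,X)$ have conditional pmfs $P_u\in\mathcal F_{\epsilon_n}(W,q)$, and put $\xi_u=(q-P_uW)V^{-1}$. The entries of $\xi_u$ sum to zero, so by (8) each has absolute value at most $\sigma=k\epsilon_n/(4\rho-2)$. Therefore

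$$P'_u=\frac{P_u+\sum_j(\sigma+\xi_u(j))\mathbf 1_{x_j}}{1+k\sigma}$$

is a pmf of the form $(1-\eta_n)P_u+\eta_nQ_u$, with $Q_u\in\Delta_r$. Moreover,

$$P_u'W=\frac{q+\sigma\sum_jV(\cdot|j)}{1+k\sigma}$$

does not depend on $u$.

Let $X'$ have conditional pmfs $P'_u$, and let $J$, independent of $U$, indicate which mixture component is used. Then

$$\Omega(\rho)\ge I(U;X')\ge I(U;X'|J)-H(J)\ge(1-\eta_n)I(U;X)-h(\eta_n).$$

As $I(U;X)\le\log r$, we get $\Omega_{\epsilon_n}\le\Omega(\rho)+h(\eta_n)+\eta_n\log r$. Now (6) gives (2). ∎

### C. Proof of Theorem 3

*Achievability.* Fix $1\le m\le a_1$. Apply Lemma 7 with

$$p_0=(1,0),\quad p_1=(1-\delta,\delta),\qquad m_{00}=a_0-m,\quad m_{01}=m,\quad m_{11}=a_1,$$

omitting $p_0$ if $m=a_0$. The hypothesis holds since $1+\delta=1/\rho$. We obtain $2^{\Omega(\rho)}\ge a_0-m+m^{1-\delta}a_1^\delta$.

*Converse.* The case $\rho=1$ follows from (3), whose proof is independent of this one. So let $0<\delta<1$. Fix $W$ and a nonempty $\mathcal F=\mathcal F(W,(q,1-q))$. We show that, with $A$ and $B$ denoting the two atoms,

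$$2^{C(\mathcal F)}\le\max\{|A|+G_\delta(|B|),\ |B|+G_\delta(|A|)\}.\tag{9}$$

By Lemma 8(iii), the right side equals $a_0+G_\delta(a_1)$.

Since (9) is symmetric in the atoms, we may interchange the labels $0$ and $1$ if necessary and assume that $q>1-\rho$. Let $A=f^{-1}(0)$, $B=f^{-1}(1)$ and $w_x=W(0|x)$. Let $S_0,S_+,S_-$ be the sets on which $w_x=q$, $w_x>q$ and $w_x<q$, respectively. Then $B\subset S_-$, so $S_0\cup S_+\subset A$.

*Step 1: vertices.* For $x\in S_+$ and $y\in S_-$, put $s_x=1/(w_x-q)$ and $t_y=1/(q-w_y)$. The set $\mathcal F$ is the intersection of a simplex with a hyperplane. Its vertices are $\mathbf 1_x$, $x\in S_0$, and

$$P_{xy}=\lambda_{xy}\mathbf 1_x+(1-\lambda_{xy})\mathbf 1_y,\qquad\lambda_{xy}=\frac{s_x}{s_x+t_y}.$$

Order $S_+$ by nonincreasing $s_x$ and $S_-$ by nondecreasing $t_y$, breaking ties arbitrarily. Then $\lambda_{xy}$ is nonincreasing in both arguments.

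*Step 2: reduction to a chain.* By (F2), $C(\mathcal F)=H(X)-H(X|U)$ for some $U$ that indexes the vertices. Write the probability of the vertex $P_{xy}$ as $\nu_{xy}(s_x+t_y)$. With $\varphi(t)=t\log t$,

$$P_X(x)=s_x\sum_y\nu_{xy},\qquad P_X(y)=t_y\sum_x\nu_{xy},$$

$$H(X|U)=\sum_{x,y}\nu_{xy}\big[\varphi(s_x+t_y)-\varphi(s_x)-\varphi(t_y)\big].$$

Replacing $\nu$ by another nonnegative matrix with the same row and column sums preserves the total probability and $P_X$. It changes $H(X|U)$ only through $\sum\nu_{xy}\varphi(s_x+t_y)$.

Among the matrices that minimize this sum, choose one that maximizes $\sum\nu_{xy}\,i(x)\,i(y)$, where $i(\cdot)$ denotes position in the order. Suppose that $x\prec x'$, $y\prec y'$ and $\nu_{xy'},\nu_{x'y}>0$. Convexity of $\varphi$ gives

$$\varphi(s_x+t_y)+\varphi(s_{x'}+t_{y'})\le\varphi(s_x+t_{y'})+\varphi(s_{x'}+t_y).$$

Moving equal small amounts from $(x,y')$ and $(x',y)$ to $(x,y)$ and $(x',y')$ thus does not increase the first sum, and strictly increases the second. This is a contradiction.

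Hence the support of $\nu$ is a chain $(x_i,y_i)$. Consequently $C(\mathcal F)=C(\mathcal P)$, where $\mathcal P$ is the family described in Lemma 9 and $\lambda_i=\lambda_{x_iy_i}$ is nonincreasing in $i$.

*Step 3: recoverability.* If $y_i\in B$, then $q\ge\rho\lambda_i$ and $1-q\ge\rho(1-\lambda_i)$. That is,

$$p\le\lambda_i\le p+\delta,\qquad\text{where } p=1-\frac{1-q}\rho.$$

If $q\ge\rho$, then $p\ge1-\delta$. So (5) holds, and Lemma 9 gives (9).

If $1-\rho<q<\rho$, then $S_0=\emptyset$, $S_+=A$, $S_-=B$ and $0<p<1-\delta$. The vector $(\lambda_i)$ is then a convex combination of

$$(\lambda_i-p+1-\delta)\in[1-\delta,1]^L\qquad\text{and}\qquad(\lambda_i-p)\in[0,\delta]^L.$$

By (F2), it suffices to bound the radius at these two vectors. Lemma 9 applies directly to the first. It applies to the second after interchanging $A$ with $B$ and $x_i$ with $y_i$, and reversing all orders. This proves (9). ∎

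### D. Proof of Theorem 4

*Upper bound in (3).* Let $N_j$ be the number of occurrences of $j$ in $Z^n$, and set

$$\theta_j=\min\Big\{1,\frac{a_l}{a_j}\Big\},\qquad v_j=\theta_j\frac{N_j+1}{\rho(n+1)}+1-\theta_j,\qquad\widehat P_n(x)=\frac{v_{f(x)}}{\sum_ja_jv_j}.$$

Since $a_j\theta_j\le a_l$ and $\sum_ja_j(1-\theta_j)=r_l-la_l$,

$$\sum_ja_jv_j\le\frac{a_l(n+k)}{\rho(n+1)}+r_l-la_l=r_l+l\delta a_l+\frac{(k-1)a_l}{\rho(n+1)}.$$

It therefore suffices to show that $\mathbb E\log(P(x)/v_j)\le0$ whenever $P(x)>0$ and $j=f(x)$.

The count $N_j$ is binomial with parameter $q_j\ge\rho P(x)$, so

$$\mathbb E\,\frac{n+1}{N_j+1}=\frac{1-(1-q_j)^{n+1}}{q_j}\le\frac1{\rho P(x)}.$$

By convexity of $t\mapsto1/t$,

$$\mathbb E\,\frac{P(x)}{v_j}\le\theta_j\,\rho P(x)\,\mathbb E\,\frac{n+1}{N_j+1}+(1-\theta_j)P(x)\le1 .$$

Jensen's inequality completes the argument.

*Lower bound in (3).* We use the $\rho$-QR from the proof of [1, Theorem 3]. Its row at $x$ is uniform on $\{0,\dots,l-1\}$ if $f(x)<l$, and is $\mathbf 1_{f(x)}$ otherwise. As in [1, Appendix C], the user chooses between a point mass and a slight perturbation of it.

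Let $\beta=a_l^2/(4r_l^2)$ and $\tau=1/(2n)$. Let $U=(S,X',X'')$ have independent components, where $S$ is Bernoulli$(\beta)$, $X'$ is uniform on the union of the first $l$ atoms, and $X''$ is uniform on $f^{-1}(l)$. Given $U$, the data pmf is $(1-S\tau)\mathbf 1_{X'}+S\tau\mathbf 1_{X''}$.

In the setting of Proposition 1, let $Y$ indicate that $f(X)=l$. The pair $(X',X'')$ is independent of $(S,Y,Z^n)$, so

$$I(U;X|Z^n)=I(S;Y|Z^n)+\log r_l-\beta\tau\log(r_l/a_l).$$

Let $E$ be the event that $l$ does not occur in $Z^n$. On $E$, we have $\Pr(S=1|Z^n)\le\beta$. Also, $Y=1$ implies $S=1$. Retaining only the event $E\cap\{Y=1\}$ in $I(S;Y|Z^n)=\mathbb E\,D(P_{S|Y,Z^n}\|P_{S|Z^n})$ gives

$$I(S;Y|Z^n)\ge\beta\tau(1-\tau)^n\log\frac1\beta\ge\frac{\beta\tau}2\log\frac1\beta=\beta\tau\Big(1+\log\frac{r_l}{a_l}\Big).$$

Hence $\pi_n(\rho)\ge\log r_l+\beta\tau$, as claimed.

*Part (ii).* Let $J_0=\{0,\dots,l-1\}$ and $J_1=\{l,\dots,\min\{2l,k\}-1\}$. On $f^{-1}(J_0\cup J_1)$, consider the binary-valued function with atoms $f^{-1}(J_0)$ and $f^{-1}(J_1)$, of sizes $r_l\ge b$.

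Since $1/2<l\rho\le1$, the achievability part of Theorem 3 provides an $l\rho$-QR for this function, and a $U$ independent of its output, with $I(U;X)\ge\log(r_l+G_\delta(b))$. Replace the output $i$ by a uniformly chosen element of $J_i$. The new output is still independent of $U$, and it equals $f(x)$ with probability at least $l\rho/|J_i|\ge\rho$. Any remaining symbols $x$ receive probability zero and the row $\mathbf 1_{f(x)}$. This proves (ii).

*Part (iii).* The stated condition is equivalent to "$\delta=0$ or $b=1$". If it fails, then $G_\delta(b)>0$ and (ii) gives $\Omega(\rho)>\omega(\rho)$. If $\delta=0$, equality follows from (3).

Let $b=1$. The set $\mathcal F(W,q)$ has dimension at most $r-\operatorname{rank}W$, so by (F1),

$$C(\mathcal F(W,q))\le\log(r+1-\operatorname{rank}W).$$

If $l=1$, then $\operatorname{rank}W=k$ by (8), and $r+1-k=r_1$ because $a_1=1$. If $l=k-1$, then $\operatorname{rank}W\ge2$, since identical rows would have sum at least $k\rho>1$. Also $r-1=r_l$ because $a_{k-1}=1$. In both cases $\Omega(\rho)\le\omega(\rho)$, and (ii) gives the reverse inequality. ∎

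### E. Proof of Theorem 5

*Upper bound.* Let $(U,X,Z)$ attain $\Omega(\rho)$, and put $Y=f(X)$. Then

$$I(U;X)\le I(U;Y)+H(X|Y)\le I(U;Y)+\mathbb E\log a_Y.$$

Since $P_Z(j)=P_{Z|U}(j|u)\ge\rho P_{Y|U}(j|u)$ for all $u$ and $j$, the constraint in (4) holds. As in (F1), $U$ can be reweighted to have at most $k$ values without changing $P_Y$ or decreasing $I(U;Y)$. This preserves the constraint.

*Lower bound.* We have $\overline\Omega(\rho)\le\log r\le\log(ka_0)$ and $\Omega(\rho)\ge\log a_0$. This suffices when $a_0<2k$, so assume that $a_0\ge2k$. With $p_j=P_Y(j)$, the objective in (4) is

$$\Psi=\sum_jp_j\log\frac{a_j}{p_j}-H(Y|U).$$

Relabeling a value $j\ne0$ of $Y$ as $0$ preserves the constraint and does not increase $H(Y|U)$. It therefore changes $\Psi$ by at least

$$p_j\log\frac{a_0p_j}{a_j(p_0+p_j)}-p_0\log\Big(1+\frac{p_j}{p_0}\Big)\ \ge\ p_j\log\frac{a_0p_j}{\mathrm e\,a_j}\ \ge\ -\frac{a_j}{a_0}\log\mathrm e.\tag{10}$$

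Start from a maximizer in (4). By optimality and the middle term of (10), $p_j\le\mathrm e\,a_j/a_0$ for all $j\ne0$. For $j=0$ this bound holds for any pmf.

Now relabel as $0$ every $j$ with $a_j<2k$. By (10), each relabeling costs at most $(2k/a_0)\log\mathrm e$. For the resulting pair $(U,Y)$, apply Lemma 7 with

$$m_{ju}=\big\lceil(a_j-k+1)P_{U|Y}(u|j)\big\rceil .$$

These integers sum over $u$ to at most $a_j$, since $U$ has at most $k$ values. We get

$$\Omega(\rho)\ge I(U;Y)+\mathbb E\log(a_Y-k+1)=\Psi-\sum_{j:\,a_j\ge2k}p_j\log\frac{a_j}{a_j-k+1}.$$

Each term in the last sum is at most $p_j(2k/a_j)\log\mathrm e\le(2\mathrm ek/a_0)\log\mathrm e$. The total loss over the $k$ values of $j$ is thus at most $(2\mathrm e\log\mathrm e)k^2/a_0<8k^2/a_0$. ∎

## V. Discussion

A querier with unlimited data learns $PW$, and nothing more. If $W$ is locally identical and $\rho>1/2$, then by (8) this determines the pmf of $f(X)$, and at most $\log a_0$ bits remain hidden. A general $\rho$-QR can conceal the pmf of $f(X)$ as well, by letting the position of $x$ within its atom select the noise applied to $f(x)$. Theorem 5 shows that, for large alphabets, the only effective restriction on this device is the inequality $\rho P(f^{-1}(j))\le(PW)(j)$.

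Proposition 1 and Steps 1 and 2 of the proof of Theorem 2 remain valid when $\mathcal W(\rho)$ is replaced by any nonempty closed semialgebraic subset. For locally identical $\rho$-QRs with $\rho>1/2$, this recovers the limit $\log a_0$, so the limit asserted in [1] is correct for that class. For $\rho$-QRs that are also locally differentially private, a variant proposed in [1], the limit is given by Definition 2 with $W$ so restricted.

It is also asked in [1] whether time-varying $\rho$-QRs $W_1,\dots,W_n$ can increase privacy. If these are fixed in advance and known to the querier, the limit does not change. Their average $\overline W$ is a $\rho$-QR, and Hoeffding's inequality applies to the independent responses, whose type has mean $P\overline W$. Step 1 with $\overline W$ in place of $W$ then gives (6), so both bounds of Theorem 2 continue to hold.

Some questions remain. We have no closed form for $\Omega(\rho)$ for general $f$ with $k\ge3$. The exact order of convergence is established only when $1/\rho$ is an integer, and for other $\rho\in(1/k,1/2)$ the exponent $\alpha$ in Theorem 2 is not explicit. The exact value of $\pi_1(\rho)$ is not determined here.

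## Appendix A. Proofs of Lemmas 7–9

**Proof of Lemma 7.** Choose $q\in\Delta_k$ with $q(j)\ge\rho\max_up_u(j)$ for all $j$. Choose disjoint sets $B_{ju}\subset f^{-1}(j)$ of sizes $m_{ju}$. For $x\in B_{ju}$, set

$$W(\cdot|x)=\rho\mathbf 1_j+q-\rho p_u ,$$

and give every other $x$ the row $\mathbf 1_{f(x)}$. This is a $\rho$-QR.

Draw $U\sim\mu$. Given $U=u$, independently draw $Y\sim p_u$ and, for each $j$ with $p_u(j)>0$, a uniform element $\widetilde X_j$ of $B_{ju}$. Put $X=\widetilde X_Y$ and $U'=(U,(\widetilde X_j)_j)$.

Given any value of $U'$, the output of $W$ has pmf

$$\sum_jp_u(j)(\rho\mathbf 1_j+q-\rho p_u)=q.$$

Hence $\Omega(\rho)\ge I(U';X)$. Since $X$ determines $(U,Y)$,

$$H(X)=H(U)+H(Y|U)+\mathbb E\log m_{YU}.$$

Finally, $H(X|U')=H(Y|U)$, and subtracting gives the claim. ∎

**Proof of Lemma 8.** Let $g(m,b)=m^{1-\delta}b^\delta-m$ for real $m,b\ge0$.

(i) This follows from $g(m,b)\le0=g(b,b)$ for $m\ge b$.

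(ii) The function $g$ is concave and homogeneous of degree one, hence superadditive. For $z=(1-\delta)^{1/\delta}$, we have $g(z,1)=\gamma$. Take $m=\lfloor z(b-1)\rfloor+1$, so that $t=m-z(b-1)\in(0,1]$. By (i),

$$G_\delta(b)\ge g(m,b)\ge g(z(b-1),b-1)+g(t,1)\ge\gamma(b-1).$$

(iii) For $m\le b$, we have $g(m,b+1)-g(m,b)\le\delta(m/b)^{1-\delta}\le1$. Also $g(b+1,b+1)=0$. ∎

**Proof of Lemma 9.** By (F2), we may assume that $(\lambda_i)$ is a vertex of the polytope (5). Then each $\lambda_i$ lies in $\{1,1-\delta,0\}$. Otherwise, all coordinates sharing some other value could be moved together slightly in either direction.

Call the pair $(x_i,y_i)$ *mixed* if $\lambda_i=1-\delta$. Every member of $\mathcal P$ that does not come from a mixed pair is a point mass on a symbol of $A$, because $\lambda_i=0$ forces $y_i\in A$. Call a symbol *used* if some member of $\mathcal P$ gives it positive probability.

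*Case 1: some symbol is unused.* Let $M$ equal $1$ on the used symbols of $A$, $\gamma$ on the used symbols of $B$, and $0$ elsewhere. Since $\gamma<1$ and

$$(1-\delta)\log(1-\delta)+\delta\log(\delta/\gamma)=0,$$

the hypothesis of (F3) holds. With Lemma 8(ii),

$$2^{C(\mathcal P)}\le|A|+\gamma|B|-\gamma\le|A|+G_\delta(|B|).$$

*Case 2: every symbol is used.* We claim that no point mass in $\mathcal P$ sits on a symbol of a mixed pair. This is clear for the point masses on $S_0$.

Suppose that $\lambda_i=1$ and $x_i=x_{i'}$ for a mixed pair $i'$. Then $i<i'$, so $x_{i+1}=x_i$. As the pairs are distinct, $y_{i+1}\succ y_i$. Thus $y_i$ occurs only in pairs of index at most $i$, all of which have $\lambda=1$. So $y_i$ is unused, a contradiction. Symmetrically, if $\lambda_i=0$ and $y_i$ belongs to a mixed pair, then $x_i$ is unused. This proves the claim.

Let the mixed pairs involve $m$ symbols of $S_+$ and $b$ symbols of $S_-$. All of $B$ is used, and no point mass lies in $B$. Hence $b\ge|B|$ and $m\ge1$.

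Put $K=m^{1-\delta}b^\delta$. Let $M$ equal $(1-\delta)K/m$ on those $m$ symbols, $\delta K/b$ on those $b$ symbols, and $1$ elsewhere. By the claim, the hypothesis of (F3) holds with equality for every member of $\mathcal P$. By Lemma 8(i) and (iii),

$$2^{C(\mathcal P)}\le r-m-b+K\le r-b+G_\delta(b)\le|A|+G_\delta(|B|).\qquad∎$$

## Appendix B. Proof of Proposition 6

For $k>1/\rho$, (3) gives $\Omega(\rho)\le\log(al+al\delta)=\log(a/\rho)$.

For the reverse inequality, write $\rho=as/N$ with positive integers $s$ and $N$, so that $N\ge(a+1)s$. Consider all unordered collections of $a$ pairwise disjoint $s$-subsets of $\{1,\dots,N\}$, and let $k$ be at least their number. Assign each collection $j$ its own function value, and label the symbols of that atom by $(j,T)$, $T\in j$. Any other atoms receive probability zero and deterministic rows.

On input $(j,T)$, the $\rho$-QR outputs $j$ with probability $\rho$. Otherwise it outputs a uniformly chosen collection whose sets all avoid $T$. Such collections exist because $N-s\ge as$.

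Let $X=(j,T)$ be uniform, and let $U$ be uniform on $T$. Then $U$ is uniform on $\{1,\dots,N\}$, and

$$I(U;X)=\log(N/s)=\log(a/\rho).$$

It remains to show that $Z$ is independent of $U$. Given $U=u$, the collection $Z$ covers $u$ with probability exactly $\rho$. Its conditional pmf is invariant under the permutations that fix $u$. These act transitively on the collections that cover $u$, and on those that do not. The former make up a fraction $as/N=\rho$ of all collections. Hence $Z$ is uniform for every $u$. ∎

For $a=1$ this channel is a lazy random walk on a Kneser graph, and the construction was suggested by the tightness of the eigenvalue bound for independent sets in such graphs [14]. Example 1 is the case $a=2$, $s=1$, $N=3$.
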